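\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Total positivity theorem for the radial heat kernel on a symmetric
space of the noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the radial part of the heat kernel on a noncompact symmetric space of
arbitrary rank. We determine exactly when this kernel obeys the analog of the
Karlin--McGregor inequality, the order on the line being replaced by the Weyl
chamber in one variable and the cone of positive roots in the other. For an
irreducible space of rank at least two, the inequality holds at all times if
and only if no indivisible root has multiplicity one. When it holds, we deduce
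that the space has monotonic diffusion in the sense of Price, and we prove a
companion inequality for the positive spherical functions. The proof rests on a
pairing of roots, which gives a definite sign to certain second derivatives of
the potential in the radial Laplacian.
\end{abstract}

\section{Introduction}

\subsection{Flat and rank-one cases}

Let $p_{t}(x,y)$ be the kernel of the heat operator $e^{t\Delta/2}$ on a
Riemannian manifold. Following Price \cite{Pr}, we say that the manifold has
\textit{monotonic diffusion} if the ratio $p_{t}(x,y)/p_{t}(x,x)$ is a
nondecreasing function of $t$ for all $x$ and $y.$ Peres asked whether the
corresponding property holds for every vertex-transitive graph, and Regev and
Shinkar \cite{RS} found a counterexample. The property does hold for flat tori,
by work of Regev and Stephens-Davidowitz \cite{RSD}, and for weighted abelian
Cayley graphs \cite{Pr}.

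Both positive results pass through the inequality
\begin{equation}
\frac{p_{t}(x,y)+p_{t}(x,s_{o}y)}{2}\geq
\frac{p_{t}(o,x)\,p_{t}(o,y)}{p_{t}(o,o)},  \label{price.ineq}
\end{equation}
where $s_{o}$ is the symmetry at the point $o.$ Price shows that
(\ref{price.ineq}) implies monotonic diffusion on any symmetric space. He also
records an argument of Regev showing that the inequality of \cite{RSD} from
which (\ref{price.ineq}) is derived fails on hyperbolic 3-space. That space
has monotonic diffusion nonetheless, as one sees from the explicit formula for
its heat kernel. Price asks where else monotonic diffusion holds, and suggests
the other hyperbolic spaces as candidates.

In rank one, there is a classical replacement for (\ref{price.ineq}). The
distance of Brownian motion from $o$ is a diffusion on the half-line, to which
the following result of Karlin and McGregor \cite{KM} applies.

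\begin{theorem}
\label{km.thm}Consider a strong Markov process on an interval, with continuous
paths and with a continuous transition density $q_{t}(r,u).$ Whenever
$r\leq r^{\prime}$ and $u\leq u^{\prime},$ we have
\begin{equation}
q_{t}(r,u)\,q_{t}(r^{\prime},u^{\prime})\geq
q_{t}(r,u^{\prime})\,q_{t}(r^{\prime},u).  \label{km.ineq}
\end{equation}
\end{theorem}

A kernel satisfying (\ref{km.ineq}) is called totally positive of order two.
Monotonic diffusion on the hyperbolic spaces follows from (\ref{km.ineq}) and
the semigroup law, by the short argument in Section \ref{monotone.sec}.

\subsection{The higher-rank case}

Suppose now that $G/K$ is a symmetric space of the noncompact type, of any
rank, with base point $o.$ The radial part of Brownian motion then moves in an
open Weyl chamber $C$ inside a Euclidean space $\mathfrak{a}.$ It is governed
by the \textit{radial heat kernel}
\begin{equation}
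q_{t}(H,Y)=\int_{K}p_{t}(e^{H}\cdot o,\,ke^{Y}\cdot o)~dk,\qquad
H,Y\in\overline{C}.  \label{q.def}
\end{equation}
The proof of Theorem \ref{km.thm} is no longer available, since two paths in a
chamber can exchange places without meeting. There is also the question of
which order to use. The chamber carries two natural ones, defined by the cone
$\overline{C}$ itself and by the dual cone $C^{\ast}$ spanned by the positive
roots. We will use one order in each variable. Specifically, we call a positive
function $F$ of two variables in $\mathfrak{a}$ \textit{totally positive} if
\begin{equation}
F(H,Y)\,F(H^{\prime},Y^{\prime})\geq F(H,Y^{\prime})\,F(H^{\prime},Y)
\label{tp.def}
\end{equation}
whenever all four values are defined, one of the vectors $H^{\prime}-H$ and
$Y^{\prime}-Y$ lies in $\overline{C},$ and the other lies in $C^{\ast}.$ In
rank one, this is (\ref{km.ineq}).

Let us call $G/K$ \textit{admissible} if, in each of its irreducible factors of
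rank at least two, every indivisible root has multiplicity at least two. Our
main result is as follows.

\begin{theorem}
\label{main.thm}Let $G/K$ be a symmetric space of the noncompact type.

\textbf{Total positivity}. The kernel $q_{t}$ is totally positive for every
$t>0$ if and only if $G/K$ is admissible.

\textbf{Monotonicity in time}. Suppose $G/K$ is admissible and $0<s<t.$ For
$H,H^{\prime}\in\overline{C}$ with $H^{\prime}-H\in C^{\ast},$ we have
\begin{equation}
\frac{p_{t}(o,e^{H^{\prime}}\cdot o)}{p_{s}(o,e^{H^{\prime}}\cdot o)}\geq
\frac{p_{t}(o,e^{H}\cdot o)}{p_{s}(o,e^{H}\cdot o)}.  \label{mlr}
\end{equation}
Moreover, $p_{t}(x,y)/p_{t}(x,x)$ is strictly increasing in $t$ for $x\neq y.$

\textbf{Spherical functions}. Suppose $G/K$ is admissible. For
$\lambda\in\overline{C},$ let $F_{\lambda}$ be the positive spherical function
with real parameter $\lambda.$ Then $(H,\lambda)\rightarrow F_{\lambda}(H)$ is
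totally positive on $\overline{C}\times\overline{C}.$
\end{theorem}

The irreducible admissible spaces are those of rank one, those for which $G$ is
complex, and those associated to
\begin{equation*}
SU^{\ast}(2n),\quad E_{6(-26)},\quad SU(p,q)\text{ with }p\neq q,\quad
Sp(p,q),\quad SO^{\ast}(4n+2),\quad E_{6(-14)}.
\end{equation*}
For example, $SU^{\ast}(2n)/Sp(n)$ is the space of positive quaternionic
matrices of determinant one. There (\ref{mlr}) says that $p_{t}/p_{s}$ is a
Schur-convex function of the logarithms of the eigenvalues.

If we put $H=Y=0$ in (\ref{tp.def}), with $F=q_{t},$ we find that every
admissible space satisfies
\begin{equation}
\int_{K}p_{t}(x,k\cdot y)~dk\geq\frac{p_{t}(o,x)\,p_{t}(o,y)}{p_{t}(o,o)}.
\label{averaged}
\end{equation}
That is to say, (\ref{price.ineq}) is valid on these spaces once the average
over two points is replaced by the average over a whole $K$-orbit.

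We should be clear about what is \textit{not} proved here. The theorem settles
the question of total positivity for all spaces of the noncompact type, but it
settles the question of monotonic diffusion only for the admissible ones. For
the others, such as $SL(n,\mathbb{R})/SO(n)$ with $n\geq3,$ we show that total
positivity fails, and we do not decide whether diffusion is monotonic. Nor do
we address Price's question about spaces of the compact type.

\subsection{Pairing of roots}

Conjugation by the square root of the volume density turns the radial Laplacian
into a Euclidean Schr\"{o}dinger operator on $C.$ Its potential $V$ is a sum of
functions of one variable, one for each indivisible positive root. Total
positivity turns out to be controlled by the sign of the second derivative of
$V$ in the directions $\alpha_{i}$ and $\varpi_{j},$ $i\neq j,$ where the
$\alpha_{i}$'s are the simple roots and the $\varpi_{j}$'s form the dual basis.

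The individual roots contribute terms of both signs to this derivative. We can,
however, match each root with its reflection in the wall of $\alpha_{i}.$ The
two members of a pair enter with opposite coefficients, and the one that takes
the smaller value on $C$ makes the larger contribution. If the multiplicities
are at least two, every pair then has the sign we need. If some multiplicity is
one, the potential is attractive near the corresponding wall and the sign is
reversed there. The complex case lies on the border, since then $V=0.$

\subsection{Related results\label{related.sub}}

For the root system of type $A$ with multiplicity two, our path measures are
those of nonintersecting Brownian bridges. The monotone dependence of such
bridges on their boundary data was established by Corwin and Hammond \cite{CH}
for the heights of the curves, and by Aggarwal and Huang \cite{AH} for the gaps
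between them. The order on gaps is the one defined by $\overline{C},$ so
\cite{AH} is the closest precedent we know for the argument in Section
\ref{discrete.sec}. The use of a diffusion to prove correlation inequalities is
also well established; see \cite{HP,HS}. Several inequalities for spherical
functions are related to the last part of Theorem \ref{main.thm}. We describe
these in Section \ref{compare.sec}.

\section{Preliminaries}

We take $G$ to be a connected semisimple Lie group with finite center and no
compact factors, and $K$ to be a maximal compact subgroup. We give $G/K$ a
$G$-invariant metric and write $d$ for its dimension. Let
$\mathfrak{g}=\mathfrak{k}+\mathfrak{p}$ be the Cartan decomposition and let
$\mathfrak{a}\subset\mathfrak{p}$ be maximal abelian, of dimension $r.$ Roots
are regarded as vectors in $\mathfrak{a}$ by means of the metric. We write
$\Sigma^{+}$ for the positive roots, $\Sigma_{0}^{+}$ for the indivisible ones
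among them, and $m_{\alpha}$ for the multiplicity of $\alpha,$ with
$m_{2\alpha}=0$ if $2\alpha$ is not a root. If $2\alpha$ is a root, then
$m_{\alpha}$ is even. We set
$\rho=\frac{1}{2}\sum_{\alpha\in\Sigma^{+}}m_{\alpha}\alpha.$

Let $\alpha_{1},\ldots,\alpha_{r}$ be the simple roots and define
$\varpi_{1},\ldots,\varpi_{r}$ by
$\langle\alpha_{i},\varpi_{j}\rangle=\delta_{ij}.$ Then $\overline{C}$ is the
cone spanned by the $\varpi_{j}$'s and $C^{\ast}$ is the cone spanned by the
$\alpha_{i}$'s. We have $\overline{C}\subset C^{\ast}$ and
$\langle\alpha_{i},\alpha_{j}\rangle\leq0$ for $i\neq j.$ The reflection
$s_{i}$ associated to $\alpha_{i}$ preserves multiplicities and permutes
$\Sigma_{0}^{+}\setminus\{\alpha_{i}\}.$

We view $K$-invariant functions on $G/K$ as functions on $\overline{C}.$ In
polar coordinates, the volume measure becomes $c_{0}\delta(H)\,dH,$ where
$c_{0}$ is a positive constant and
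\begin{equation*}
\delta(H)=\prod_{\alpha\in\Sigma^{+}}(2\sinh\langle\alpha,H\rangle)^{m_{\alpha}}.
\end{equation*}
The Laplacian acts on $K$-invariant functions as
$\Delta_{\mathfrak{a}}+\langle\nabla\log\delta,\nabla\rangle.$ (See Chapters I
and II of \cite{He}.) For such functions,
\begin{equation}
(e^{t\Delta/2}f)(H)=c_{0}\int_{C}q_{t}(H,Y)f(Y)\delta(Y)~dY.
\label{radial.heat}
\end{equation}
The kernel $q_{t}$ is positive, continuous, and symmetric, and
$q_{t}(H,0)=p_{t}(o,e^{H}\cdot o).$ Because the curvature is nonpositive, $p_{t}$
is bounded by the Euclidean heat kernel at the same distance \cite{DGM}. The
distance between the $K$-orbits of $e^{H}\cdot o$ and $e^{Y}\cdot o$ is
$|H-Y|,$ and so
\begin{equation}
q_{t}(H,Y)\leq(2\pi t)^{-d/2}e^{-|H-Y|^{2}/2t}.  \label{gauss.bound}
\end{equation}

We will make use of the well-known identity (e.g., \cite{OP})
\begin{equation}
\frac{\Delta_{\mathfrak{a}}\delta^{1/2}}{2\delta^{1/2}}
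=\frac{|\rho|^{2}}{2}+V,\qquad
V(H)=\sum_{\alpha\in\Sigma_{0}^{+}}v_{\alpha}(\langle\alpha,H\rangle),
\label{potential}
\end{equation}
where
\begin{equation}
v_{\alpha}(u)=\frac{|\alpha|^{2}}{8}\left[
\frac{m_{\alpha}(m_{\alpha}+2m_{2\alpha}-2)}{\sinh^{2}u}
+\frac{4m_{2\alpha}(m_{2\alpha}-2)}{\sinh^{2}2u}\right].  \label{valpha}
\end{equation}

For $\lambda\in\mathfrak{a},$ we let $F_{\lambda}(H)$ be the function denoted
$\phi_{-i\lambda}(e^{H})$ in \cite[Ch. IV]{He}. It is positive, is jointly
continuous in $\lambda$ and $H,$ and equals 1 at $H=0.$ It is an eigenfunction
of $\Delta$ with eigenvalue $|\lambda|^{2}-|\rho|^{2},$ and
\begin{equation}
e^{t\Delta/2}F_{\lambda}=e^{t(|\lambda|^{2}-|\rho|^{2})/2}F_{\lambda}.
\label{eigen}
\end{equation}
For $\lambda$ in the open chamber, the function
$e^{\langle\rho-\lambda,H\rangle}F_{\lambda}(H)$ is bounded on $\overline{C}$
and tends to a positive constant $c_{\lambda}$ as
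$\min_{i}\langle\alpha_{i},H\rangle\rightarrow\infty.$ (See
\cite[Sect. 4.7]{GV} and \cite{NPP}.)

Finally, we record three elementary properties of (\ref{tp.def}). It is
unaffected if $F$ is multiplied by a positive function of either variable
alone. It is unaffected if either variable is rescaled by a positive constant.
And it is preserved under pointwise limits.

\section{Feynman--Kac formula for general multiplicities}

In this section, we do not assume that $G/K$ is admissible. Let $g_{t}$ be the
Euclidean heat kernel on $\mathfrak{a},$ and let $E_{H,Y}^{t}$ denote
expectation for the Brownian bridge $B$ in $\mathfrak{a}$ going from $H$ to $Y$
in time $t.$ For an open set $D\subset C$ and $H,Y\in D,$ we put
\begin{equation*}
Q_{t}^{D}(H,Y)=g_{t}(H-Y)\,E_{H,Y}^{t}\left[
e^{-\int_{0}^{t}V(B_{s})ds};\ B_{s}\in D\text{ for all }s\leq t\right].
\end{equation*}
We wish to compare this with
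\begin{equation}
Q_{t}(H,Y):=N_{t}(H,Y)\,q_{t}(H,Y),\qquad
N_{t}(H,Y):=c_{0}e^{t|\rho|^{2}/2}\delta(H)^{1/2}\delta(Y)^{1/2}.
\label{bigq}
\end{equation}
Note that $q_{t}$ is totally positive on $\overline{C}\times\overline{C}$
exactly when $Q_{t}$ is totally positive on $C\times C.$

Let $R_{s}$ be the radial part of Brownian motion on $G/K,$ started at
$H\in C.$ This process remains in $C$ for all time \cite{Ta}. It solves
$dR=dB+\nabla\log\delta^{1/2}(R)\,ds,$ and by (\ref{radial.heat}) its transition
density is $c_{0}q_{t}(H,Y)\delta(Y).$

\begin{proposition}
\label{fk.prop}Let $D$ be a bounded open convex polytope with
$\overline{D}\subset C,$ and let $\tau$ be the exit time of $R$ from $D.$ For
$H,Y\in D,$ we have
\begin{equation}
Q_{t}(H,Y)=Q_{t}^{D}(H,Y)+N_{t}(H,Y)\,
E_{H}\left[q_{t-\tau}(R_{\tau},Y);\ \tau<t\right].  \label{hunt}
\end{equation}
Furthermore, $Q_{t}=Q_{t}^{C}$ on $C\times C.$
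\end{proposition}

\begin{proof}
Consider paths that stay in $D$ up to time $t.$ By Girsanov's theorem,
It\^{o}'s formula, and (\ref{potential}), the law of $R$ has the density
\begin{equation*}
\frac{\delta(B_{t})^{1/2}}{\delta(H)^{1/2}}
\exp\left(-\frac{t|\rho|^{2}}{2}-\int_{0}^{t}V(B_{s})~ds\right)
\end{equation*}
with respect to Wiener measure on this set of paths. The remaining paths are
accounted for by the strong Markov property at time $\tau.$ This gives
(\ref{hunt}) for almost every $Y\in D.$

The last term in (\ref{hunt}) is continuous in $Y\in D,$ by
(\ref{gauss.bound}) and dominated convergence. Meanwhile, the minimum of a
one-dimensional Brownian bridge has no atoms. Thus, with probability one, the
bridge either stays in $D$ or leaves $\overline{D}.$ Writing the bridge as a
fixed bridge plus a linear function, we see by dominated convergence that
$Q_{t}^{D}$ is also continuous in $Y.$ Hence (\ref{hunt}) holds everywhere.

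Now take $D=\{H:1/n<\langle\alpha_{i},H\rangle<n\text{ for all }i\}$ and let
$n$ tend to infinity. Then $Q_{t}^{D}$ increases to $Q_{t}^{C}.$ The
probability that $\tau<t$ tends to zero, while $q_{t-\tau}(R_{\tau},Y)$ remains
bounded, by (\ref{gauss.bound}). The last term in (\ref{hunt}) therefore tends
to zero.
\end{proof}

\section{Strategy for total positivity\label{strategy.sec}}

The Gaussian factor in $Q_{t}^{C}$ causes no difficulty, because
\begin{equation}
\frac{g_{t}(H-Y)\,g_{t}(H^{\prime}-Y^{\prime})}
{g_{t}(H-Y^{\prime})\,g_{t}(H^{\prime}-Y)}
=e^{\langle H^{\prime}-H,\,Y^{\prime}-Y\rangle/t}.  \label{gauss.ratio}
\end{equation}
This is the reason for using a pair of dual cones. On the other hand,
(\ref{gauss.ratio}) equals 1 when $H^{\prime}-H$ is a multiple of $\alpha_{i}$
and $Y^{\prime}-Y$ is a multiple of $\varpi_{j},$ with $i\neq j.$ In those
directions, everything depends on the potential and on the walls.

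To handle these, we will discretize time. The kernel then becomes the Laplace
transform of a log-concave density on a product of chambers, and total
positivity becomes a statement about how the mean of this density moves under a
tilt. The tool we need is the following.

Let $\mathcal{E}$ be a Euclidean space with a basis $\{e_{j}\},$ not
necessarily orthogonal, and let $\{e_{i}^{\ast}\}$ be the dual basis. Let
$\mathcal{K}$ and $\mathcal{K}^{\ast}$ be the closed cones that these two bases
span. We say that a linear operator $A$ on $\mathcal{E}$ is \textit{of type Z}
if $\langle e_{i}^{\ast},Ae_{j}\rangle\leq0$ for all $i\neq j.$

\begin{lemma}
\label{tilt.lem}Let $\Phi$ be a smooth function on an open convex set
$\mathcal{D}\subset\mathcal{E},$ tending to $+\infty$ at each boundary point of
$\mathcal{D}.$ Suppose that $\Hess\Phi$ is everywhere of type Z and that
$\Hess\Phi\geq\kappa I$ for some $\kappa>0.$ Set
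\begin{equation*}
\Lambda(b)=\log\int_{\mathcal{D}}e^{\langle b,z\rangle-\Phi(z)}~dz.
\end{equation*}
Then for all $b\in\mathcal{E},$ $e\in\mathcal{K},$ and
$f\in\mathcal{K}^{\ast},$ we have
\begin{equation}
\Lambda(b+e+f)+\Lambda(b)\geq\Lambda(b+e)+\Lambda(b+f).  \label{tilt.eq}
\end{equation}
\end{lemma}

For an orthonormal basis, this is a standard correlation inequality. We need it
for an oblique basis, and we supply a proof in Appendix \ref{tilt.app}.

\section{Discrete total positivity\label{discrete.sec}}

Throughout this section, we assume that $m_{\alpha}\geq2$ for all
$\alpha\in\Sigma_{0}^{+}.$ We begin with the pairing argument described in the
introduction.

\begin{lemma}
\label{pairing.lem}The function $V$ is non-negative and convex on $C,$ and for
$i\neq j$ it satisfies
\begin{equation}
\langle\alpha_{i},(\Hess V)\varpi_{j}\rangle\leq0.  \label{vsign}
\end{equation}
\end{lemma}

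\begin{proof}
Put $a=m_{\alpha}(m_{\alpha}+2m_{2\alpha}-2)$ and
$b=m_{2\alpha}(m_{2\alpha}-2).$ Since
$\sinh^{-2}u=4\sum_{k\geq1}ke^{-2ku},$ the formula (\ref{valpha}) may be written
as
\begin{equation*}
v_{\alpha}(u)=\frac{|\alpha|^{2}}{2}\left[
a\sum_{k~\mathrm{odd}}ke^{-2ku}+(a+2b)\sum_{k~\mathrm{even}}ke^{-2ku}\right].
\end{equation*}
Our assumption gives $a\geq0.$ The number $b$ is negative only when
$m_{2\alpha}=1,$ and then $b=-1$ and $a=m_{\alpha}^{2}\geq4.$ All the
coefficients are therefore non-negative. It follows that $v_{\alpha}\geq0$ and
that $v_{\alpha}^{\prime\prime}$ is non-negative and nonincreasing on
$(0,\infty).$ In particular, $V$ is non-negative and convex.

We next compute that
\begin{equation}
\langle\alpha_{i},(\Hess V)(H)\varpi_{j}\rangle
=\sum_{\alpha\in\Sigma_{0}^{+}}
v_{\alpha}^{\prime\prime}(\langle\alpha,H\rangle)\,
\langle\alpha,\alpha_{i}\rangle\,\langle\alpha,\varpi_{j}\rangle.
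\label{vij}
\end{equation}
For $i\neq j,$ the root $\alpha_{i}$ contributes nothing, and neither do the
roots orthogonal to $\alpha_{i}.$ The other roots fall into pairs
$\{\alpha,s_{i}\alpha\}$ with $\langle\alpha,\alpha_{i}\rangle>0.$ Now,
$s_{i}$ fixes $\varpi_{j}$ and reverses $\alpha_{i},$ and
$v_{s_{i}\alpha}=v_{\alpha}.$ The contribution of a pair is thus
\begin{equation*}
\langle\alpha,\alpha_{i}\rangle\,\langle\alpha,\varpi_{j}\rangle
\left[v_{\alpha}^{\prime\prime}(\langle\alpha,H\rangle)
-v_{\alpha}^{\prime\prime}(\langle s_{i}\alpha,H\rangle)\right].
\end{equation*}
The first two factors are non-negative. Since $\alpha-s_{i}\alpha$ is a
positive multiple of $\alpha_{i},$ we have
$\langle\alpha,H\rangle>\langle s_{i}\alpha,H\rangle>0,$ and the last factor is
at most zero.
\end{proof}

Fix $n\geq2,$ $\varepsilon>0,$ and $\sigma\in\{0,1\}.$ For
$z=(z_{1},\ldots,z_{n})\in C^{n},$ define
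\begin{equation*}
\Phi_{0}(z)=\frac{1}{2\varepsilon}\left(|z_{1}|^{2}
+\sum_{l=1}^{n-1}|z_{l+1}-z_{l}|^{2}+\sigma|z_{n}|^{2}\right)
+\varepsilon\sum_{l=1}^{n}V(z_{l}).
\end{equation*}
The value $\sigma=1$ will correspond to a path with both ends fixed, and the
value $\sigma=0$ to a path whose final point is free.

\begin{theorem}[Discrete Total Positivity]
\label{discrete.thm}The function
\begin{equation*}
Z_{\sigma}(a,b)=\int_{C^{n}}
e^{\langle a,z_{1}\rangle+\langle b,z_{n}\rangle-\Phi_{0}(z)}~dz
\end{equation*}
is totally positive on $\mathfrak{a}\times\mathfrak{a}.$
\end{theorem}

\begin{proof}
We take $\mathcal{E}=\mathfrak{a}^{n}$ and $\mathcal{D}=C^{n},$ and we use the
basis consisting of the $\varpi_{j}$'s in each of the $n$ factors. Then
$\mathcal{K}=(\overline{C})^{n}$ and $\mathcal{K}^{\ast}=(C^{\ast})^{n}.$ Since
$V$ need not blow up at the walls, we introduce, for $\eta>0,$ the function
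\begin{equation*}
\Phi_{\eta}(z)=\Phi_{0}(z)+\eta\sum_{l=1}^{n}U(z_{l}),\qquad
U(H)=\sum_{k=1}^{r}\frac{1}{\langle\alpha_{k},H\rangle}.
\end{equation*}
Because $V\geq0,$ this function tends to $+\infty$ at the boundary of
$\mathcal{D}.$

The quadratic part of $\Phi_{0}$ is positive definite. Its Hessian is made of
blocks that are multiples of the identity on $\mathfrak{a},$ and the multiples
off the diagonal are $0$ or $-1/\varepsilon.$ It is therefore of type Z. The
terms involving $V$ are convex with Hessian of type Z, by Lemma
\ref{pairing.lem}. The same is true of the terms involving $U,$ since $U$ is
convex and
\begin{equation*}
\langle\alpha_{i},(\Hess U)(H)\varpi_{j}\rangle
=\frac{2\langle\alpha_{i},\alpha_{j}\rangle}{\langle\alpha_{j},H\rangle^{3}}
\leq0,\qquad i\neq j.
\end{equation*}
Lemma \ref{tilt.lem} thus applies to $\Phi_{\eta}.$

Suppose now that one of $a^{\prime}-a$ and $b^{\prime}-b$ lies in
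$\overline{C}$ and the other in $C^{\ast}.$ Then one of the vectors
$(a^{\prime}-a,0,\ldots,0)$ and $(0,\ldots,0,b^{\prime}-b)$ lies in
$\mathcal{K}$ and the other in $\mathcal{K}^{\ast}.$ We apply (\ref{tilt.eq})
to these two vectors at the point $(a,0,\ldots,0,b),$ and then let $\eta$
decrease to zero, using monotone convergence.
\end{proof}

\section{Total positivity in the admissible case}

We now pass to the limit of continuous time.

\begin{theorem}[Total Positivity]
\label{tp.thm}If $G/K$ is admissible, then $q_{t}(H,Y),$ for each $t>0,$ and
$F_{\lambda}(H)$ are totally positive on $\overline{C}\times\overline{C}.$
\end{theorem}

\begin{proof}
Both functions factor according to the irreducible factors of $G/K,$ and so do
the cones $\overline{C}$ and $C^{\ast}.$ We may therefore assume that $G/K$ is
irreducible. By continuity, it is enough to consider points of the open
chamber.

In rank one, the assertion about $q_{t}$ is Theorem \ref{km.thm}, applied to
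$R.$ As for the spherical functions, suppose that
$|\lambda^{\prime}|\geq|\lambda|$ and let a dot denote the radial derivative.
The function
$\delta\cdot(\dot{F}_{\lambda^{\prime}}F_{\lambda}
-F_{\lambda^{\prime}}\dot{F}_{\lambda})$
vanishes at the origin and has derivative
$(|\lambda^{\prime}|^{2}-|\lambda|^{2})\delta F_{\lambda}F_{\lambda^{\prime}}
\geq0.$ Hence $F_{\lambda^{\prime}}/F_{\lambda}$ is nondecreasing, as required.

We may assume, then, that $m_{\alpha}\geq2$ for all
$\alpha\in\Sigma_{0}^{+}.$ For a continuous path $B,$ let $M_{t}$ equal
$\exp(-\int_{0}^{t}V(B_{s})ds)$ if $B$ stays in $C$ up to time $t,$ and zero
otherwise. Let $M^{(n)}$ equal
$\exp(-\varepsilon\sum_{l=1}^{n}V(B_{l\varepsilon}))$ if
$B_{\varepsilon},\ldots,B_{n\varepsilon}$ all lie in $C,$ and zero otherwise.
Both quantities lie between 0 and 1. Suppose that $\varepsilon$ is either $t/n$
or $t/(n+1).$ Then $M^{(n)}$ converges to $M_{t}$ for every path that stays in
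$C$ up to time $t$ and for every path that leaves $\overline{C}$ before time
$t.$ These two cases account for almost all paths, both for the Brownian bridge
and for Brownian motion.

With $\varepsilon=t/(n+1),$ the finite-dimensional distributions of the bridge
give
\begin{equation*}
g_{t}(H-Y)\,E_{H,Y}^{t}[M^{(n)}]
=(2\pi\varepsilon)^{-r(n+1)/2}e^{-(|H|^{2}+|Y|^{2})/2\varepsilon}\,
Z_{1}(H/\varepsilon,Y/\varepsilon).
\end{equation*}
The right-hand side is totally positive, by Theorem \ref{discrete.thm}. The
left-hand side converges to $Q_{t}(H,Y),$ by dominated convergence and
Proposition \ref{fk.prop}. This proves the assertion about $q_{t}.$

We turn to the spherical functions. Let $E_{H}$ now refer to Euclidean Brownian
motion started at $H.$ With $\varepsilon=t/n,$ we have
\begin{equation*}
E_{H}\left[e^{\langle\lambda,B_{t}\rangle}M^{(n)}\right]
=(2\pi\varepsilon)^{-rn/2}e^{-|H|^{2}/2\varepsilon}\,
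Z_{0}(H/\varepsilon,\lambda).
\end{equation*}
Letting $n$ tend to infinity shows that
$E_{H}[e^{\langle\lambda,B_{t}\rangle}M_{t}]$ is a totally positive function of
$H$ and $\lambda.$

For $\lambda\in C,$ set
$h(H)=e^{-\langle\lambda,H\rangle}\delta(H)^{1/2}F_{\lambda}(H).$ The function
$e^{-\langle\rho,H\rangle}\delta(H)^{1/2}$ is at most 1 and tends to 1 far from
the walls. Thus $h$ is bounded and tends to $c_{\lambda}$ as
$\min_{i}\langle\alpha_{i},H\rangle\rightarrow\infty.$ Let $E_{H}^{\lambda}$
refer to Brownian motion with drift $\lambda.$ Combining (\ref{radial.heat}),
(\ref{eigen}), Proposition \ref{fk.prop}, and the Cameron--Martin formula, we
obtain
\begin{equation*}
h(H)=E_{H}^{\lambda}\left[M_{t}\,h(B_{t})\right].
\end{equation*}
Under this law, $B_{t}/t$ converges to $\lambda,$ so that $h(B_{t})$ converges
boundedly to $c_{\lambda}.$ It follows that
$h(H)=c_{\lambda}\lim_{t\rightarrow\infty}E_{H}^{\lambda}[M_{t}],$ which is to
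say that
\begin{equation*}
\delta(H)^{1/2}F_{\lambda}(H)=c_{\lambda}\lim_{t\rightarrow\infty}
e^{-t|\lambda|^{2}/2}\,E_{H}\left[e^{\langle\lambda,B_{t}\rangle}M_{t}\right].
\end{equation*}
Hence $F_{\lambda}(H)$ is a limit of totally positive functions.
\end{proof}

\section{Monotonicity in time\label{monotone.sec}}

The second part of Theorem \ref{main.thm} uses total positivity only when one
of the four points is the origin.

\begin{theorem}
\label{monotone.thm}If $G/K$ is admissible, then (\ref{mlr}) holds, and
$p_{t}(x,y)/p_{t}(x,x)$ is strictly increasing in $t$ for $x\neq y.$
\end{theorem}

\begin{proof}
The semigroup law and (\ref{radial.heat}) tell us that
\begin{equation}
\frac{q_{t}(H,0)}{q_{s}(H,0)}
=c_{0}\int_{C}\frac{q_{s}(H,Y)}{q_{s}(H,0)}\,q_{t-s}(Y,0)\,\delta(Y)~dY.
\label{semigroup}
\end{equation}
Suppose $H^{\prime}-H\in C^{\ast}.$ Since $Y-0$ lies in $\overline{C},$ Theorem
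\ref{tp.thm} shows that the fraction under the integral does not decrease when
$H$ is replaced by $H^{\prime}.$ This proves (\ref{mlr}).

Because $\overline{C}\subset C^{\ast},$ we may take $H=0$ in (\ref{mlr}), with
$H^{\prime}$ arbitrary. Thus $p_{t}(o,y)/p_{t}(o,o)$ is nondecreasing in $t.$
For $y\neq o,$ this ratio is positive, is real-analytic in $t,$ and tends to
zero as $t\rightarrow0.$ It cannot, then, be constant on any interval. The case
of a general point $x$ follows by homogeneity.
\end{proof}

\section{Failure of total positivity for multiplicity one}

To complete the proof of Theorem \ref{main.thm}, we show that admissibility is
necessary. We do this by examining, for small $t,$ one of the directions in
which (\ref{gauss.ratio}) equals 1.

\begin{theorem}
\label{failure.thm}If $G/K$ is not admissible, then $q_{t}$ fails to be totally
positive for all sufficiently small $t.$
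\end{theorem}

\begin{proof}
Every indivisible root is conjugate under the Weyl group to a simple root.
There is, therefore, a simple root $\alpha_{j}$ of multiplicity one belonging
to a factor of rank at least two. Since the Dynkin diagram of this factor is
connected, we can choose $i\neq j$ with
$\langle\alpha_{i},\alpha_{j}\rangle<0.$ As $m_{\alpha_{j}}$ is odd,
$2\alpha_{j}$ is not a root, and (\ref{valpha}) reads
$v_{\alpha_{j}}(u)=-|\alpha_{j}|^{2}/(8\sinh^{2}u).$

Let $H$ approach a point that lies on the wall of $\alpha_{j}$ and on no other
wall. In (\ref{vij}), the term with $\alpha=\alpha_{j}$ tends to $+\infty$ and
the other terms remain bounded. We can thus find an open cube $D,$ with
$\overline{D}\subset C,$ on which
\begin{equation}
\langle\alpha_{i},(\Hess V)\varpi_{j}\rangle>0.  \label{wrong.sign}
\end{equation}
Let $H_{0}$ be the center of $D$ and let $\ell$ be the distance from $H_{0}$ to
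the boundary of $D.$

Suppose that $H$ and $Y$ lie within $\ell/4$ of $H_{0}.$ By
(\ref{gauss.bound}), the last term in (\ref{hunt}) is
$O(t^{-d/2}e^{-9\ell^{2}/32t})$ as $t\rightarrow0,$ whereas
$g_{t}(H-Y)\geq(2\pi t)^{-r/2}e^{-\ell^{2}/8t}.$ Meanwhile, the bridge from $H$
to $Y$ converges, after rescaling time, to the line segment joining these
points, and it leaves $D$ with exponentially small probability. Since $V$ is
bounded and continuous on $D,$ we conclude that
\begin{equation}
\frac{Q_{t}(H,Y)}{g_{t}(H-Y)}=1-tI(H,Y)+o(t),\qquad
I(H,Y)=\int_{0}^{1}V((1-s)H+sY)~ds.  \label{small.time}
\end{equation}

We now take $H=Y=H_{0},$ $H^{\prime}=H_{0}+h\alpha_{i},$ and
$Y^{\prime}=H_{0}+h\varpi_{j},$ with $h>0$ small enough that all these points
lie within $\ell/4$ of $H_{0}.$ The number
\begin{equation*}
\gamma=I(H,Y)+I(H^{\prime},Y^{\prime})-I(H,Y^{\prime})-I(H^{\prime},Y)
\end{equation*}
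is equal to
\begin{equation*}
\int_{0}^{h}\!\int_{0}^{h}\!\int_{0}^{1}s(1-s)\,
\langle\alpha_{i},(\Hess V)(H_{0}+(1-s)u\alpha_{i}+sv\varpi_{j})\,
\varpi_{j}\rangle~ds~du~dv,
\end{equation*}
which is positive by (\ref{wrong.sign}). From (\ref{bigq}),
(\ref{gauss.ratio}), and (\ref{small.time}), we obtain
\begin{equation*}
\frac{q_{t}(H,Y)\,q_{t}(H^{\prime},Y^{\prime})}
{q_{t}(H,Y^{\prime})\,q_{t}(H^{\prime},Y)}=1-\gamma t+o(t).
\end{equation*}
This is less than 1 for small $t,$ although $H^{\prime}-H\in C^{\ast}$ and
$Y^{\prime}-Y\in\overline{C}.$
\end{proof}

\section{Comparison with earlier inequalities for spherical functions
\label{compare.sec}}

Gross and Richards \cite{GR} introduced a notion of total positivity relative
to a finite reflection group $W.$ Their notion is \textit{not} the same as
(\ref{tp.def}). It requires the alternating sum of a kernel over $W$ to be
non-negative, and the basic example is the positivity on $C\times C$ of
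\begin{equation}
\sum_{w\in W}(\det w)\,e^{\langle w\cdot\lambda,H\rangle}.  \label{alternant}
\end{equation}
When $G$ is complex, (\ref{alternant}) differs from $F_{\lambda}(H)$ only by
positive factors depending on one variable. In that case, then, Theorem
\ref{main.thm} is a quadratic inequality among four values of the sum that
Gross and Richards consider.

Richards \cite{Ri} studies pairwise total positivity, in individual
eigenvalues, for hypergeometric functions of two matrix arguments, and obtains
positive results in the Hermitian case. Khare and Tao \cite{KT} prove that the
ratio of two Schur polynomials with nested partitions is nondecreasing in each
variable. These results concern the root system of type $A$ and the
coordinatewise order, rather than the cones used here.

Finally, let us put $H=0$ in the last part of Theorem \ref{main.thm}. We
recover, for admissible spaces, the fact that
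$F_{\lambda^{\prime}}\geq F_{\lambda}$ when
$\lambda^{\prime}-\lambda\in C^{\ast}.$ This is known with no restriction on
the multiplicities; see McSwiggen and Novak \cite{MN}. What Theorem
\ref{main.thm} adds is that the ratio $F_{\lambda^{\prime}}/F_{\lambda}$ is
nondecreasing in every direction of $\overline{C}.$ If
$\lambda^{\prime}-\lambda$ lies in $\overline{C},$ the ratio is nondecreasing
in every direction of the larger cone $C^{\ast}.$

\appendix

\section{The correlation inequality for an oblique cone\label{tilt.app}}

Here we prove Lemma \ref{tilt.lem}. The method, which is to compare two
gradient diffusions driven by the same noise, is in the spirit of \cite{HP,HS}.
It suffices to show that
\begin{equation}
\nabla\Lambda(b+e)-\nabla\Lambda(b)\in\mathcal{K}  \label{mean.shift}
\end{equation}
for all $b\in\mathcal{E}$ and $e\in\mathcal{K}.$ Indeed, (\ref{tilt.eq}) follows
if we replace $b$ by $b+uf$ in (\ref{mean.shift}), take the inner product with
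$f,$ and integrate over $0\leq u\leq1.$ In what follows, the entries of an
operator always refer to the basis $\{e_{j}\}.$

Suppose first that $\mathcal{D}=\mathcal{E}$ and that $\Hess\Phi$ is bounded.
Consider the equation
\begin{equation}
dX_{s}=(b-\nabla\Phi(X_{s}))~ds+\sqrt{2}~dB_{s},  \label{langevin}
\end{equation}
which has Lipschitz coefficients. The probability measure
$e^{\langle b,z\rangle-\Phi(z)-\Lambda(b)}dz$ is stationary for
(\ref{langevin}), and its mean is $\nabla\Lambda(b).$ Since
$\Hess\Phi\geq\kappa I,$ the distance between two solutions with the same noise
decays at least as fast as $e^{-\kappa s}.$ Thus the mean of the solution $X$
starting at the origin converges to $\nabla\Lambda(b).$

Let $X^{\prime}$ be the solution with the same noise and the same starting
point, but with $b+e$ in place of $b.$ The difference $\xi=X^{\prime}-X$
satisfies the ordinary differential equation
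\begin{equation*}
\frac{d\xi}{ds}=e-A(s)\xi,\qquad\xi(0)=0,
\end{equation*}
where $A(s)$ is the average of $\Hess\Phi$ over the segment from $X_{s}$ to
$X_{s}^{\prime}.$ The operators $A(s)$ are of type Z and uniformly bounded. We
can therefore choose $c$ so that all entries of $cI-A(s)$ are non-negative.
The function $\zeta=e^{cs}\xi$ satisfies
\begin{equation*}
\frac{d\zeta}{ds}=e^{cs}\,e+(cI-A(s))\zeta,\qquad\zeta(0)=0,
\end{equation*}
and each Picard iterate for this equation takes its values in $\mathcal{K}.$
Hence $\xi(s)\in\mathcal{K}$ for all $s.$ Taking expectations and letting $s$
tend to infinity gives (\ref{mean.shift}).

In the general case, we extend $\Phi$ by $+\infty$ outside $\mathcal{D},$
obtaining a lower semicontinuous convex function. We then use the Moreau
envelope
\begin{equation*}
\Phi^{\theta}(z)=\min_{w}\left(\Phi(w)+\frac{|z-w|^{2}}{2\theta}\right),
\qquad\theta>0.
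\end{equation*}
The minimum is attained at a unique point $w=J(z)$ of $\mathcal{D},$
characterized by $w+\theta\nabla\Phi(w)=z.$ By the inverse function theorem,
$J$ is smooth, with derivative $(I+\theta A)^{-1},$ where
$A=(\Hess\Phi)(J(z)).$ Since $\nabla\Phi^{\theta}(z)=(z-J(z))/\theta,$ we have
\begin{equation*}
\Hess\Phi^{\theta}=\frac{I-(I+\theta A)^{-1}}{\theta}.
\end{equation*}
This operator lies between $\kappa(1+\theta\kappa)^{-1}I$ and $\theta^{-1}I.$

We claim that it is also of type Z. For $u\geq0,$ the operator
$e^{-uA}=e^{-uc}e^{u(cI-A)}$ has non-negative entries, as we see by taking $c$
large. The same is then true of
\begin{equation*}
(I+\theta A)^{-1}=\int_{0}^{\infty}e^{-u}e^{-u\theta A}~du,
\end{equation*}
which proves the claim.

The case already treated now shows that (\ref{tilt.eq}) holds with $\Phi$
replaced by $\Phi^{\theta}$ and $\mathcal{D}$ by $\mathcal{E}.$ As $\theta$
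decreases to zero, $\Phi^{\theta}$ increases pointwise to $\Phi.$ The function
$\Phi^{1}$ is uniformly convex, so $e^{\langle b,z\rangle-\Phi^{1}(z)}$ is
integrable for every $b.$ Dominated convergence then gives (\ref{tilt.eq}) for
$\Phi,$ and the lemma is proved.

\end{document}
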